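# A short proof of the scaling limit for directed polymers in a heavy-tailed, spatially correlated environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Rang found the intermediate disorder limits of the (1+1)-dimensional directed polymer whose environment is a long-range moving average of heavy-tailed variables. We prove both of their main theorems by one short argument, under weaker hypotheses, and we correct a normalising constant. A single weighted sum replaces their multiscale and near/far-field analysis. Two expectations then identify the limit, with no discrete chaos expansion, invariance principle for polynomial chaos, or hypercontractivity.

## 1. Introduction

### 1.1 The theorem

Let $S$ be simple random walk on $\mathbb Z$ started at $0$. Let $\xi(n,y)$, for $n\ge1$ and $y\in\mathbb Z$, be independent copies of a variable $\xi$ with mean $0$ and variance $1$. We write $\mathbb P,\mathbb E$ for the environment and $\mathbf P,\mathbf E$ for walks and Brownian motions. For $\psi\in\ell^2(\mathbb Z)$ and $\beta_N>0$, set
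$$
\omega(n,x)=\sum_{y}\psi_{y-x}\,\xi(n,y),\qquad
Z_N=\mathbf E\exp\Big\{\beta_N\sum_{n=1}^N\omega(n,S_n)\Big\}.
$$
We make three assumptions.

**(H1)** We have $\psi\ge0$, and for some $H\in(\frac12,1)$ and $\kappa>0$,
$$
\gamma(x):=\sum_y\psi_y\psi_{y+x}\sim K(x):=\kappa|x|^{2H-2}\qquad(|x|\to\infty).
$$

**(H2)** We have $\mathbb P(|\xi|>t)\le\tau(t)$ for large $t$, where $\tau$ is regularly varying of index $-\alpha$ and $\alpha>2$.

**(H3)** We have $a_N:=\beta_NN^{H/2}\to a\in[0,\infty)$ and $\tau(1/\beta_N)=O(N^{-3/2})$.

Let $W$ be the centred Gaussian noise with covariance $\delta(t-s)K(x-y)$, and let $\rho$ be the standard heat kernel. With $t_0=x_0=0$, define
$$
J_k=\int_{0<t_1<\dots<t_k<1}\int_{\mathbb R^k}\prod_{j=1}^k\rho(t_j-t_{j-1},x_j-x_{j-1})\,W(dt_j,dx_j),
\qquad \mathcal Z_a=1+\sum_{k\ge1}a^kJ_k .
$$
This is the usual series for the total mass $\int u(1,x)\,dx$ of the solution of
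$$
\partial_tu=\tfrac12\Delta u+a\,u\dot W,\qquad u(0,\cdot)=\delta_0 .
$$
The term $J_1$ is a centred Gaussian variable with variance
$$
\sigma^2=\int_0^1\!\!\int_{\mathbb R^2}\rho(t,x)\rho(t,y)K(x-y)\,dx\,dy\,dt .
$$

**Theorem 1.** *Assume (H1)–(H3). Let $m=2$ if $\alpha\le3$ and $m=3$ otherwise, and put*
$$
c_N=N\sum_{j=2}^m\frac{\beta_N^j}{j!}\,\mathbb E[\xi^j]\sum_y\psi_y^j .
$$
*Then $\mathcal Z_a>0$ almost surely, and the following hold.*

1. *If $a>0$, then $\log Z_N-c_N\Rightarrow\log\mathcal Z_a$.*
2. *If $a=0$, then $(\log Z_N-c_N)/a_N\Rightarrow\mathcal N(0,\sigma^2)$.*

*Both conclusions also hold with $c_N$ replaced by*
$$
\bar c_N=N\sum_{j=2}^p\frac{\beta_N^j}{j!}\,\mathbb E[\bar\xi^{\,j}]\sum_y\psi_y^j,
\qquad
\bar\xi=\xi\mathbf 1_{\{|\xi|\le k_N\}}-\mathbb E[\xi;|\xi|\le k_N],
$$
*for any levels $k_N\ge1/\beta_N$ and any integer $1\le p<\alpha$ such that $N\beta_N^{p+1}=o(a_N)$.*

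### 1.2 Previous results

For i.i.d. environments with exponential moments, the heat-equation limit is due to Alberts, Khanin and Quastel [1]. Caravenna, Sun and Zygouras [4] placed it in a general theory of polynomial chaos. Dey and Zygouras [6] treated heavy-tailed i.i.d. environments by truncation and a multiscale comparison of energy and entropy. Rang [10] and Chen and Gao [5] treated light-tailed moving averages.

For the present model, the best previous results, and the only previous proof I know, are due to Cao and Rang [3, Theorems 1.3 and 1.4]. They assume $0<\psi_y\sim c|y|^{-r}$, where $r=\frac32-H$. They also assume that $\bar F(t)=\mathbb P(\xi>t)$ is regularly varying of index $-\alpha$ and dominates the left tail. With the centring $\bar c_N$, for particular levels $k_N\ge1/\beta_N$, they treat three regimes:

- **(i)** $\alpha>3/H$ and $a>0$, with $p=\lfloor2/H\rfloor$.
- **(ii)** $\alpha>3/H$ and $a=0$, subject to a polynomial lower bound on $a_N$. Here $p=\lfloor 2/H\rfloor$, or any smaller $p$ allowed in Theorem 1.
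- **(iii)** $2<\alpha\le3/H$, $a=0$ and $\beta_N=b/l(N^{3/2})$, where $b>0$ and $l(t)=\inf\{x:\bar F(x)\le1/t\}$. Here $p$ is as in Theorem 1.

**Theorem 1 covers all three regimes.** For (H1), dominated convergence gives, as the integer $x$ tends to infinity,
$$
x^{2r-1}\gamma(x)=\int_{\mathbb R} x^{2r}\psi_{\lfloor xu\rfloor}\psi_{\lfloor xu\rfloor+x}\,du\longrightarrow c^2\int_{\mathbb R}|u|^{-r}|1+u|^{-r}du=:\kappa .
$$
Assumption (H2) holds with $\tau=C\bar F$. In (i) and (ii), we have $\tau(1/\beta_N)\le\beta_N^{3/H}=O(N^{-3/2})$ for large $N$. In (iii), (H3) follows from $\bar F(l(t))\le1/t$ and regular variation. Finally, $p=\lfloor2/H\rfloor$ is allowed in (i) and (ii), because $p<\alpha$ and
$$
N\beta_N^{p+1}/a_N=a_N^p\,N^{1-(p+1)H/2}\to0 .
$$

**A correction to the constant.** The limits printed in [3] are those of Theorem 1 for $\kappa=2H(2H-1)$. However, Remark 1.2 of [3] normalises $\kappa=H(2H-1)$. With that normalisation, the factor $\sqrt2$ in their heat equation and the leading factor $2$ in their variance must be deleted.

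This is already visible in the linear term $N^{-H/2}\sum_{n\le N}\mathbf E\,\omega(n,S_n)$. If $S'$ is an independent copy of $S$, its variance is $N^{-H}\sum_{n\le N}\mathbf E\gamma(S_n-S_n')$. By Lemma 6 below, this tends to $\sigma^2$ and not to $2\sigma^2$. The parity factor of the i.i.d. model is absent because $\gamma$ has the same asymptotics on even and odd sites.

### 1.3 What is new

The main contribution is the proof, which treats all regimes together.

| Task | Method in [3] | Method here |
|---|---|---|
| Remove large values | Truncation of $\xi$, near/far-field decomposition, tilted measures, two multiscale schemes | Cap $\omega$ itself and bound one weighted sum (Lemma 3) |
| Linearise the weights | Infinite-product expansion, then comparison of chaos terms | One covariance inequality (Lemma 5) |
| Identify the limit | Discrete chaos, Lindeberg replacement, hypercontractivity, convergence of kernels | Two expectations (Section 6) |
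| Show $\mathcal Z_a>0$ | A cited theorem on stochastic PDEs | The zero–one law (Lemma 7) |

The statement is also stronger. The lower bound on $a_N$ in (ii) is removed, and only an upper bound on the tail is needed. In particular, $\mathbb E|\xi|^{3/H}<\infty$ suffices whenever $a_N$ converges: take $\tau(t)=Ct^{-3/H}$.

Several ideas are borrowed. Paying for large weights with the entropy of the walk comes from [6]. The proof of Lemma 5 is the martingale proof of the Efron–Stein inequality [7, 12]. Identifying the limit through its dependence on the noise is in the spirit of Shamov's approach to multiplicative chaos [11], and the zero–one argument goes back to Kahane [8]. For bounded environments with finite-range dependence, Parekh [9] avoids chaos expansions in a different way, through a moment characterisation of the limiting flow.

## 2. Notation and standard tools

Throughout, $N$ is large, $\beta=\beta_N$, and $\omega$ without arguments means $\omega(1,0)$. Constants $C$ do not depend on $N$. Fix $\delta\in(0,1]$ with $q:=2+2\delta<\alpha$.

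We use Donsker's theorem, Lyapunov's central limit theorem, the Itô isometry, and the following textbook estimates.

For i.i.d. centred variables $\zeta_y$ and $s\ge2$, the Marcinkiewicz–Zygmund and Minkowski inequalities give
$$
\Big\|\sum_yu_y\zeta_y\Big\|_s\le C_s\|u\|_{\ell^2}\|\zeta_0\|_s. \tag{1}
$$
For fixed $s>\alpha$, large $t$ and all $v\ge1$, Karamata's theorem and Potter's bound [2, §1.5] give
$$
\mathbb E[\xi^2;|\xi|>t]\le Ct^2\tau(t),\qquad
\mathbb E[|\xi|^s;|\xi|\le t]\le Ct^s\tau(t),\qquad
\tau(vt)\le Cv^{-q}\tau(t). \tag{2}
$$
The walk satisfies
$$
\sup_x\mathbf P(S_n=x)\le Cn^{-1/2},\qquad
\mathbf P\Big(\max_{n\le N}|S_n|\ge v\sqrt N\Big)\le2e^{-v^2/2}\quad(v>0). \tag{3}
$$

We cap $\beta\omega$ at the level $T=\sqrt{\log(1/\beta)}$. This choice gives
$$
T\to\infty,\qquad e^{-T^2}=\beta,\qquad e^T\beta^\varepsilon\to0\quad\text{for every }\varepsilon>0. \tag{4}
$$
Define
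$$
\lambda=\log\mathbb Ee^{(\beta\omega)\wedge T},\qquad
\eta(n,x)=e^{(\beta\omega(n,x))\wedge T-\lambda},\qquad
\tilde Z_N=\mathbf E\prod_{n=1}^N\eta(n,S_n).
$$
The rows $\eta(n,\cdot)$ are independent, and each entry has mean one.

## 3. Reduction to the capped model

**Lemma 2.** *For large $t$, $\ \mathbb E[\omega^2;|\omega|>t]\le Ct^2\tau(t)$.*

*Proof.* Write each $\xi$ as the sum of the centred versions of $\xi\mathbf 1_{\{|\xi|\le t\}}$ and $\xi\mathbf 1_{\{|\xi|>t\}}$. Let $\omega=\omega'+\omega''$ be the corresponding decomposition, and fix $s>\alpha$. Considering which of $|\omega'|$ and $|\omega''|$ is larger, we get
$$
\omega^2\mathbf 1_{\{|\omega|>t\}}\le t^{2-s}|2\omega'|^s+|2\omega''|^2 .
$$
Take expectations and apply (1) and (2). ∎

**Lemma 3.** *$(e^{-N\lambda}Z_N-\tilde Z_N)/a_N\to0$ in probability.*

*Proof.* Put
$$
\chi(n,x)=(\beta\omega(n,x))^2\,\mathbf 1_{\{\beta\omega(n,x)>T\}},\qquad
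U=\sum_{n=1}^N\sum_{x\in\mathbb Z}\frac{\chi(n,x)}{1+x^2/N}.
$$
By Lemma 2, (2) and (H3),
$$
\mathbb EU\le CN^{3/2}T^2\tau(T/\beta)\le CT^{2-q}\to0 .
$$
Hence $\mathbb P(U\le\frac18)\to1$.

For a path $S$, let $M=1+\max_{n\le N}S_n^2/N$. Let $D=\sum_{n\le N}(\beta\omega(n,S_n)-T)_+$ be the energy that the cap removes. On $\{U\le\frac18\}$, every path satisfies
$$
D\le\sum_{n\le N}\chi(n,S_n)\le MU\le M/8 .
$$
If $D>0$, then some $\chi(n,S_n)$ exceeds $T^2$, so $M/8>T^2$. On this event, therefore,
$$
0\le e^D-1\le e^{M/8}\mathbf 1_{\{M/8>T^2\}}\le e^{M/4-T^2}=\beta e^{M/4}.
$$
The last bound does not depend on the environment. Since
$$
e^{-N\lambda}Z_N-\tilde Z_N=\mathbf E\Big[(e^D-1)\prod_{n\le N}\eta(n,S_n)\Big],
$$
Fubini's theorem and (3) give
$$
\mathbb E\big[|e^{-N\lambda}Z_N-\tilde Z_N|;\,U\le\tfrac18\big]\le\beta\,\mathbf Ee^{M/4}\le C\beta=o(a_N).
$$
Markov's inequality completes the proof. ∎

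**Lemma 4.** *$N\lambda-c_N=o(a_N)$ and $\bar c_N-c_N=o(a_N)$.*

*Proof.* Let $\alpha_*=\alpha\wedge4$, so that $m<\alpha_*\le m+1$. Since $2(\alpha-1)>\alpha$, we have $\beta^{2(\alpha-1)}\le\tau(1/\beta)=O(N^{-3/2})$. Also $\beta^3=O(N^{-3H/2})$. Hence $\beta^{\alpha_*-1}=O(N^{-3/4})$.

Now $N\beta^\theta/a_N=N^{1-H/2}\beta^{\theta-1}$, and $1-H/2<3/4$. By (4), we can therefore fix $\theta\in(m,\alpha_*)$ so close to $\alpha_*$ that
$$
Ne^T\beta^\theta=o(a_N). \tag{5}
$$

Treating $|s|\le1$ and $|s|>1$ separately gives
$$
\Big|e^{s\wedge T}-\sum_{j=0}^m\frac{s^j}{j!}\Big|\le Ce^T|s|^\theta\qquad(s\in\mathbb R).
$$
By (1), $\mathbb E|\omega|^\theta<\infty$. Moreover $\mathbb E\omega=0$, and $\mathbb E[\omega^j]=\mathbb E[\xi^j]\sum_y\psi_y^j$ for $2\le j\le m$, since $m\le3$. Thus
$$
e^\lambda=1+c_N/N+O(e^T\beta^\theta)=1+O(\beta^2).
$$
In particular $\lambda\to0$. Taking logarithms adds an error $O(\beta^4)$, so (5) proves the first claim.

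For $1\le j\le m$ we have $\mathbb E[|\xi|^j;|\xi|>k_N]\le Ck_N^{j-\theta}\le C\beta^{\theta-j}$. The case $j=1$ also bounds the mean subtracted in $\bar\xi$. Hence $\mathbb E\bar\xi^{\,j}-\mathbb E\xi^j=O(\beta^{\theta-j})$, and the terms common to $c_N$ and $\bar c_N$ differ by $O(N\beta^\theta)$. Every other term is $O(N\beta^{m+1}+N\beta^{p+1})$, because all the moments involved have order less than $\alpha$. These errors are all $o(a_N)$. ∎

## 4. A covariance estimate

For complex variables, we write $\operatorname{Cov}(F,G)=\mathbb E[FG]-\mathbb EF\,\mathbb EG$.

**Lemma 5.** *For $j=1,2$, let $X_j=\sum_yu_{j,y}\xi_y$, where $u_j\in\ell^2$ is real and the $\xi_y$ are independent copies of $\xi$. Let $g_j:\mathbb R\to\mathbb C$ be Lipschitz, with $|g_j'(s)-1|\le b_j|s|^\delta$ almost everywhere. If $\varepsilon_j:=b_j\|X_j\|_2^\delta\le1$ for $j=1,2$, then*
$$
\big|\operatorname{Cov}(g_1(X_1),g_2(X_2))-\mathbb E[X_1X_2]\big|\le C(\varepsilon_1+\varepsilon_2)\sum_y|u_{1,y}u_{2,y}| ,
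$$
*where $C$ depends only on $\delta$ and $\|\xi\|_q$.*

*Proof.* For a square-integrable function $F$ of $(\xi_y)$, let $F^{(y)}$ be its value when $\xi_y$ is replaced by an independent copy $\xi_y'$. Put $\nabla_yF=F-F^{(y)}$.

Enumerate $\mathbb Z$ and reveal the $\xi_y$ in that order. When $\xi_y$ is revealed, the increment of the Doob martingale of $F$ is the conditional expectation of $\nabla_yF$ given the variables revealed so far. Orthogonality of the increments and the Cauchy–Schwarz inequality give
$$
|\operatorname{Cov}(F,G)|\le\sum_y\|\nabla_yF\|_2\|\nabla_yG\|_2. \tag{6}
$$

Let $R_j=g_j(X_j)-X_j$. The assumption on $g_j'$ gives
$$
|\nabla_yR_j|\le b_j|u_{j,y}|\,|\xi_y-\xi_y'|\,\big(|X_j|^\delta+|X_j^{(y)}|^\delta\big).
$$
Since $\frac12=\frac1q+\frac\delta q$, Hölder's inequality and (1) yield $\|\nabla_yR_j\|_2\le C\varepsilon_j|u_{j,y}|$. Also $\|\nabla_yX_j\|_2=\sqrt2\,|u_{j,y}|$. Now apply (6) to the three pairs $(R_1,X_2)$, $(X_1,R_2)$ and $(R_1,R_2)$. ∎

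We use the lemma for two functions:

- $g(s)=e^{s\wedge T}$, with $b=e^T$. For $X=\beta\omega(n,x)$, (4) gives $\varepsilon=O(e^T\beta^\delta)\to0$.
- $g(s)=-ie^{is}$, with $b=2$.

## 5. The overlap and the limiting variable

Let $S,S'$ be independent walks and $B,B'$ independent standard Brownian motions. By Donsker's theorem and Skorokhod representation, we may choose versions of the walks for each $N$ such that
$$
N^{-1/2}(S_{\lceil Nt\rceil},S'_{\lceil Nt\rceil})\to(B_t,B_t')\quad\text{uniformly on }[0,1],\text{ almost surely}. \tag{7}
$$
Define
$$
L_N=N^{-H}\sum_{n=1}^N\gamma(S_n-S_n'),\qquad L=\int_0^1K(B_t-B_t')\,dt .
$$
Note that $\mathbf EL=\sigma^2$.

**Lemma 6.** *Under (7), $L_N\to L$ in $L^1$. For every $c>0$, $\sup_N\mathbf Ee^{cL_N}<\infty$ and $\mathbf Ee^{cL}<\infty$.*

*Proof.* By (H1), $0\le\gamma(x)\le C(1+|x|)^{2H-2}$. Fix $1\le s<1/(2-2H)$. Splitting according to whether the argument of $\gamma$ has modulus at most $\sqrt n$, and using (3), we get
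$$
\sup_z\mathbf E\big[\gamma(z+S_n-S_n')^s\big]\le Cn^{-1/2}\sum_{|x|\le\sqrt n}\gamma(x)^s+Cn^{s(H-1)}\le Cn^{s(H-1)}. \tag{8}
$$

Write $L_N=\int_0^1h_N(t)\,dt$, where $h_N(t)=N^{1-H}\gamma(S_{\lceil Nt\rceil}-S'_{\lceil Nt\rceil})$. By (7) and (H1), $h_N(t)\to K(B_t-B_t')$ almost everywhere for $dt\otimes\mathbf P$. By (8) with some $s>1$,
$$
\int_0^1\mathbf E[h_N(t)^s]\,dt\le C\int_0^1t^{s(H-1)}dt<\infty .
$$
Hence the $h_N$ are uniformly integrable, which proves the first claim.

For large $N$, we have $e^{cL_N}\le\prod_{n\le N}(1+2cN^{-H}\gamma(S_n-S_n'))$. Expand the product, and use the Markov property and (8) with $s=1$. For every $\mu>0$ this gives
$$
\begin{aligned}
\mathbf Ee^{cL_N}
&\le\sum_{k\ge0}\ \sum_{\substack{n_1,\dots,n_k\ge1\\ n_1+\dots+n_k\le N}}\ \prod_{j=1}^k\big(CN^{-H}n_j^{H-1}\big)\\
&\le e^\mu\sum_{k\ge0}\Big(CN^{-H}\sum_{n\ge1}n^{H-1}e^{-\mu n/N}\Big)^k
\le e^\mu\sum_{k\ge0}\big(C\,\Gamma(H)\,\mu^{-H}\big)^k ,
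\end{aligned}
$$
where $C$ does not depend on $\mu$. The last series converges for large $\mu$. Fatou's lemma then gives the bound for $L$. ∎

For real $f\in C_c([0,1]\times\mathbb R)$, put
$$
Kf(t,x)=\int K(x-y)f(t,y)\,dy,\qquad
\|f\|_K^2=\int_0^1\!\!\int f\,Kf\,dx\,dt,\qquad
A_f=\int_0^1Kf(t,B_t)\,dt .
$$
The function $Kf$ is bounded, so $A_f$ is a bounded random variable. The Gaussian variable $W(f)=\int f\,dW$ has variance $\|f\|_K^2$.

To treat $a>0$ and $a=0$ together, define
$$
V=\sum_{k\ge1}a^{k-1}J_k,\qquad \Phi_b(z)=\sum_{k\ge1}\frac{b^{k-1}z^k}{k!}.
$$
Thus $\mathcal Z_a=1+aV$. The function $\Phi_b(z)$ is jointly continuous. It equals $(e^{bz}-1)/b$ for $b>0$, and $z$ for $b=0$.

The kernel of $J_k$ is the density of $(B_{t_1},\dots,B_{t_k})$. So the Itô isometry shows that the $J_k$ are orthogonal, with $\mathbb EJ_k^2=\mathbf E[L^k]/k!$. The stochastic exponential has the standard expansion
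$$
e^{iW(f)+\|f\|_K^2/2}=1+\sum_{k\ge1}i^k\int_{0<t_1<\dots<t_k<1}\int_{\mathbb R^k}\prod_{j=1}^kf(t_j,x_j)\,W(dt_j,dx_j).
$$
The same isometry therefore gives $\mathbb E[J_ke^{iW(f)}]=e^{-\|f\|_K^2/2}\,\mathbf E[(iA_f)^k]/k!$. By Lemma 6 the series for $V$ converges in $L^2$. Summing over $k$, we obtain
$$
\mathbb EV^2=\mathbf E\,\Phi_{a^2}(L),\qquad
\mathbb E[Ve^{iW(f)}]=e^{-\|f\|_K^2/2}\,\mathbf E\,\Phi_a(iA_f). \tag{9}
$$

By Gram–Schmidt, choose $f_1,f_2,\ldots\in C_c([0,1]\times\mathbb R)$ that are orthonormal and have dense span for $\|\cdot\|_K$. The variables $G_j=W(f_j)$ are independent standard Gaussians and generate the noise. Hence $V=\Psi(G)$ for some measurable function $\Psi$ of $G=(G_j)_{j\ge1}$.

**Lemma 7.** *$\mathcal Z_a>0$ almost surely.*

*Proof.* Let
$$
Q_d=\mathbf E\exp\sum_{j=1}^d\Big(aG_jA_{f_j}-\tfrac12a^2A_{f_j}^2\Big).
$$
For $f$ in the span of $f_1,\dots,f_d$, a Gaussian integral and (9) give
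$$
\mathbb E[Q_de^{iW(f)}]=e^{-\|f\|_K^2/2}\,\mathbf Ee^{iaA_f}=\mathbb E[\mathcal Z_ae^{iW(f)}].
$$
By uniqueness of Fourier transforms, $Q_d=\mathbb E[\mathcal Z_a\mid G_1,\dots,G_d]$. Therefore $Q_d\to\mathcal Z_a$ almost surely.

Each $A_{f_j}$ is bounded. So deleting the first $k$ terms in the exponent changes $\log Q_d$ by an amount bounded uniformly in $d$. It follows that $\{Q_d\to0\}$ is a tail event of $G$, and has probability $0$ or $1$. Since $\mathbb E\mathcal Z_a=1$, the probability is $0$. ∎

## 6. Proof of Theorem 1

Let $V_N=(\tilde Z_N-1)/a_N$. We show that $V_N$ satisfies the two identities (9) in the limit, and that this forces $V_N\Rightarrow V$. In Steps 1–3, every $o(1)$ is uniform in times, sites and paths.

### Step 1. The second moment

Apply Lemma 5 to $\beta\omega(n,x)$ and $\beta\omega(n,z)$, with $g_1(s)=g_2(s)=e^{s\wedge T}$. Since $\psi\ge0$, the sum in its error bound equals $\beta^2\gamma(x-z)$. As $\lambda\to0$ and $\gamma$ is bounded,
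$$
\mathbb E[\eta(n,x)\eta(n,z)]=1+(1+o(1))\beta^2\gamma(x-z)=\exp\{(1+o(1))\beta^2\gamma(x-z)\}.
$$
The rows are independent, so $\mathbb E\tilde Z_N^2=\mathbf E\exp\{(1+o(1))a_N^2L_N\}$. Since $\mathbb E\tilde Z_N=1$,
$$
\mathbb EV_N^2=\mathbf E\,\Phi_{a_N^2}\big((1+o(1))L_N\big)\longrightarrow\mathbf E\,\Phi_{a^2}(L)=\mathbb EV^2. \tag{10}
$$
Here Lemma 6 supplies both convergence in probability and uniform integrability.

### Step 2. The discrete noise

Fix a real $f\in C_c([0,1]\times\mathbb R)$, and define
$$
f_{n,x}=N^{-1/2}f\Big(\frac nN,\frac x{\sqrt N}\Big),\qquad
Y_n=N^{-H/2}\sum_xf_{n,x}\,\omega(n,x),\qquad
W_N(f)=\sum_{n=1}^NY_n .
$$
The discrete version of $Kf$ is
$$
K_Nf(n,z)=N^{1-H}\sum_x\gamma(x-z)f_{n,x}
=\int_{\mathbb R} N^{1-H}\gamma(\lfloor\sqrt Nw\rfloor)\,f\Big(\frac nN,\frac{z+\lfloor\sqrt Nw\rfloor}{\sqrt N}\Big)dw .
$$
The kernel $N^{1-H}\gamma(\lfloor\sqrt Nw\rfloor)$ is at most $CK(w)$, and tends to $K(w)$ for $w\ne0$. The integrand is supported in an interval of bounded length. Hence $K_Nf$ is uniformly bounded, and dominated convergence gives
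$$
K_Nf(n,z)\to Kf(t,x)\quad\text{whenever }(n/N,z/\sqrt N)\to(t,x). \tag{11}
$$

Directly from the definitions,
$$
\mathbb E[\beta\omega(n,z)Y_n]=\frac{a_N}N\,K_Nf(n,z),\qquad
\mathbb EY_n^2=\frac1N\sum_zf_{n,z}\,K_Nf(n,z)\le\frac CN. \tag{12}
$$
By (11) and bounded convergence, $\sum_n\mathbb EY_n^2\to\|f\|_K^2$. By (1), $\sum_n\mathbb E|Y_n|^q\le CN^{1-q/2}\to0$. The $Y_n$ are independent and centred, so Lyapunov's theorem gives
$$
W_N(f)\Rightarrow W(f). \tag{13}
$$

### Step 3. Correlation with the noise

Apply Lemma 5 to $X_1=\beta\omega(n,z)$ and $X_2=Y_n$, with $g_1(s)=e^{s\wedge T}$ and $g_2(s)=-ie^{is}$. Both $\varepsilon_1$ and $\varepsilon_2$ tend to $0$. Since $\psi\ge0$, the sum in the error bound is at most $\frac{a_N}NK_N|f|(n,z)\le Ca_N/N$.

Write $\varphi_n=\mathbb Ee^{iY_n}=1+O(1/N)$. Using (12) and $\lambda\to0$, we obtain
$$
\mathbb E[\eta(n,z)e^{iY_n}]
=\varphi_n+\frac{a_N}N\big(iK_Nf(n,z)+o(1)\big)
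=\varphi_n\exp\Big\{\frac{a_N}N\big(iK_Nf(n,z)+o(1)\big)\Big\}.
$$
Set $z=S_n$, multiply over $n$, and average over the walk. Then subtract $\prod_n\varphi_n=\mathbb Ee^{iW_N(f)}$ and divide by $a_N$. The result is
$$
\mathbb E[V_Ne^{iW_N(f)}]=\mathbb E[e^{iW_N(f)}]\ \mathbf E\,\Phi_{a_N}\Big(\frac iN\sum_{n=1}^NK_Nf(n,S_n)+o(1)\Big).
$$
The argument of $\Phi_{a_N}$ is uniformly bounded. By (7) and (11), it converges almost surely to $iA_f$. Thus (13) and (9) give
$$
\mathbb E[V_Ne^{iW_N(f)}]\longrightarrow\mathbb E[Ve^{iW(f)}]. \tag{14}
$$

### Step 4. Identification of the limit

By (10) and (13), the vectors $(V_N,(W_N(f_j))_{j\ge1})$ are tight in $\mathbb R\times\mathbb R^{\mathbb N}$. Let $(V',G')$ be a subsequential limit in law. Since $W_N$ is linear, (13) shows that $G'$ has the law of $G$.

By (10), the $V_N$ are uniformly integrable. So (14), applied to $f=\sum_{j\le d}t_jf_j$, gives
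$$
\mathbb E\Big[\big(V'-\Psi(G')\big)\,e^{i\sum_{j\le d}t_jG_j'}\Big]=0\qquad(d\ge1,\ t\in\mathbb R^d).
$$
Uniqueness of Fourier transforms, followed by martingale convergence as $d\to\infty$, shows that $\mathbb E[V'\mid G']=\Psi(G')$.

On the other hand, Fatou's lemma and (10) give $\mathbb E[(V')^2]\le\mathbb EV^2=\mathbb E[\Psi(G')^2]$. Therefore
$$
\mathbb E\big[(V'-\Psi(G'))^2\big]=\mathbb E[(V')^2]-\mathbb E[\Psi(G')^2]\le0 .
$$
So $V'=\Psi(G')$, which has the law of $V$. This holds for every subsequential limit, and hence $V_N\Rightarrow V$.

### Step 5. Taking logarithms

By Lemma 3 and Step 4,
$$
e^{-N\lambda}Z_N=1+a_N\hat V_N,\qquad\text{where }\hat V_N\Rightarrow V .
$$
If $a>0$, the right side converges in law to $\mathcal Z_a$, which is positive by Lemma 7. Hence $\log Z_N-N\lambda\Rightarrow\log\mathcal Z_a$.

If $a=0$, then $a_N^{-1}\log(1+a_Nv)\to v$ locally uniformly in $v$. Hence $(\log Z_N-N\lambda)/a_N\Rightarrow V=J_1$, which has law $\mathcal N(0,\sigma^2)$.

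In both cases, Lemma 4 allows us to replace $N\lambda$ by $c_N$ or $\bar c_N$. This proves Theorem 1. ∎
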